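\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\eset}{\varnothing}
\newcommand{\newword}[1]{\textbf{\emph{#1}}}
\DeclareMathOperator{\Wr}{Wr}
\DeclareMathOperator{\msupp}{SS}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\newtheorem*{rmk}{Remark}
\numberwithin{equation}{section}

\title[A real Lefschetz theorem for Schubert problems]{A real Lefschetz theorem for Schubert problems with respect to osculating flags}
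\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Levinson showed that the real locus of a one-dimensional Schubert problem, with flags osculating the rational normal curve at real points, is a covering space of the circle. We study the real locus in arbitrary dimension $\rho$. We prove that it obeys the Lefschetz hyperplane theorem with all degrees halved. In particular, an intersection of real osculating Schubert cells has no homology above degree $\rho/2$. The vanishing range of our main theorem is optimal for every $\rho$.

For arbitrary partitions, we deduce that every real component covers the space of real-rooted forms of degree $\rho$, and that imposing a single box does not change the set of real components as long as the dimension remains at least two.
\end{abstract}

\maketitle

\begin{rmk}
Notation for Schubert cells is fixed in Section \ref{sec:notation}. The standard facts on microsupports that we use are listed in the appendix.
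\end{rmk}

\section{Introduction}

\subsection{Osculating flags}
Let $G(k,n)$ be the Grassmannian of $k$-dimensional spaces of binary forms of degree $n-1$, and put $N=k(n-k)$. Order of vanishing at $p\in\PP^1$ defines the \emph{osculating flag} at $p$. For a partition $\lambda$ in the $k\times(n-k)$ rectangle, let $X_\lambda(p)$ be the corresponding Schubert cell, of codimension $|\lambda|$, and let $\Omega_\lambda(p)$ be its closure. The divisor $H(p)=\Omega_\square(p)$ is a hyperplane section. For distinct points $p_1,\dots,p_r$, put
\[
S=\bigcap_{i=1}^r\Omega_{\lambda_i}(p_i),\qquad \rho=N-\sum|\lambda_i|.
\]
The Wronskian $W_V$ of $V\in G(k,n)$ is a form of degree $N$, defined up to a scalar. It vanishes to order exactly $|\lambda|$ at $p$ when $V\in X_\lambda(p)$.

\begin{thm}\emph{\cite{EH}}\label{thm:EH}
Every component of $S$ has dimension $\rho$, and the following morphism is finite:
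\[
f:S\to\PP^\rho,\qquad V\mapsto W_V\big/\textstyle\prod_i(x-p_i)^{|\lambda_i|}.
\]
\end{thm}

\begin{thm}\emph{\cite{MTV}}\label{thm:MTV}
If all roots of $W_V$ are real, then $V$ is real.
\end{thm}

From now on all osculation points are real. For $\rho=0$, Speyer \cite{Sp} described the finite set $S(\RR)$, and its monodromy over $\overline{\mathcal M}_{0,r}(\RR)$, by Young tableaux. For $\rho=1$, Levinson extended $f$ over $\overline{\mathcal M}_{0,r}$ and determined the real topology. For distinct points, his results include the following.

\begin{thm}\emph{\cite[Theorem 1.5 and Corollary 4.9]{Le}}\label{thm:Lev}
If $\rho=1$, then $f:S(\RR)\to\RR\PP^1$ is a covering map. If moreover every $\lambda_i$ is a box, the components of $S(\RR)$ correspond to the orbits of promotion on rectangular standard tableaux.
\end{thm}

Later work refined the monodromy \cite{GL} and treated orthogonal Grassmannians \cite{GLP}, again in dimension one.

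\subsection{Arbitrary dimension; results of this paper}
For $\rho\ge2$ a real form of degree $\rho$ can have non-real roots. The number of real points above such a form varies; see \cite{LP,BL} for signed counts. So $f$ is in general no longer a covering map on real points.

One consequence of Theorem \ref{thm:Lev} is that $S(\RR)\setminus H(q)$ has no compact component, that is, its compactly supported cohomology vanishes in degree zero. Our main result extends this to all dimensions, with a range of degrees that grows with $\rho$.

\begin{thm}\label{thm:main}
Let $p_1,\dots,p_r,q_1,\dots,q_m\in\RR\PP^1$ be distinct, with $r\ge1$ and $m\ge0$. Let $U$ be the set of real points of
\[
X_{\lambda_1}(p_1)\cap\dots\cap X_{\lambda_r}(p_r)\cap H(q_1)\cap\dots\cap H(q_m),
\]
where the $\lambda_i$ are arbitrary and may be empty. Put $\rho=N-\sum|\lambda_i|-m$. Then, for every field $\FF$,
\[
H^i_c(U;\FF)=0\qquad\text{for } i<\rho/2 .
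\]
If $m=0$, then $H_i(U;\ZZ)=0$ for $i>\rho/2$.
\end{thm}

For every $\rho\ge1$ there is such a $U$ with $H_c^{\lceil\rho/2\rceil}(U;\FF_2)\neq0$ (Example \ref{exa:sharp}).

A smooth complex affine variety of dimension $\rho$ has no homology above degree $\rho$ \cite{AF}. Real affine varieties satisfy no comparable bound in general, and neither do Schubert problems with arbitrary real flags. For instance, the real lines meeting three skew lines in $\RR\PP^3$ form a circle, and a fourth line can miss all of them.

\begin{cor}\label{cor:lefschetz}
Suppose every $\lambda_i$ is a box. Then $H^i(G(k,n)(\RR);\FF)\to H^i(S(\RR);\FF)$ is bijective for $i<\lfloor\rho/2\rfloor$ and injective for $i=\lfloor\rho/2\rfloor$.
\end{cor}

If the divisors in Theorem \ref{thm:main} are replaced by arbitrary closed Schubert varieties, $H^2_c$ can be nonzero in arbitrarily large dimension (Example \ref{exa:segre}). The vanishing survives in degrees $0$ and $1$, and these degrees control the connected components.

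\begin{thm}\label{thm:components}
Let $\lambda_1,\dots,\lambda_r$ be arbitrary partitions.
\begin{enumerate}
\item[(i)] The image under $f$ of each connected component of $S(\RR)$ contains every real-rooted form of degree $\rho$.
\item[(ii)] Let $q$ be a further real point. Then $H^i_c(S(\RR)\setminus H(q);\FF)=0$ for $i<\min(\rho/2,2)$. Hence
\[
\pi_0\big(S(\RR)\cap H(q)\big)\to\pi_0\big(S(\RR)\big)
\]
is surjective for $\rho\ge1$ and bijective for $\rho\ge3$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:connected}
If $\rho\ge2$, deleting all single-box conditions does not change the set of components of $S(\RR)$. If in addition at most two of the $\lambda_i$ are not boxes, then $S(\RR)$ is connected or empty.
\end{cor}

Thus the splitting into promotion orbits in Theorem \ref{thm:Lev} disappears in every higher dimension.

\subsection{Method and related work}
For two cells, Theorem \ref{thm:main} follows from Deodhar's decomposition \cite{De}, and this is our starting point. See \cite{SSV,AS} for further work on pairs of real cells.

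The general case is an induction on $\rho$ that depends on parity. If $\rho$ is odd, the form $f(V)$ has a real root, which we treat as a moving box condition, following Levinson. There may be several such roots, so we use a simplicial resolution in the manner of Vassiliev \cite{Va}. If $\rho$ is even, we carry boxes from one marked point to the next until only one point is left. This uses collisions of marked points, as in \cite{EH,Sp}, which we handle by real nearby cycles (compare \cite{NS}). Halved degrees also occur for real constructible sheaves in Kashiwara's self-dual t-structure \cite{Ka} and in \cite{Ho}.

Our results concern real points and homology. We do not settle Levinson's conjecture that the complex points of a Schubert curve are smooth \cite[Conjecture 4.4]{Le}. We also do not prove a homotopy version of Theorem \ref{thm:main}, or treat the boundary fibers over $\overline{\mathcal M}_{0,r}$.

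\subsection{Structure of this paper}
Section \ref{sec:cells} contains the facts we need about real Schubert cells, and Section \ref{sec:sheaves} translates them into sheaf theory. Theorem \ref{thm:main} is proved in Section \ref{sec:vanishing} and Theorem \ref{thm:components} in Section \ref{sec:components}. Section \ref{sec:examples} shows that the bounds are sharp.

\section{Schubert cells over $\RR$}\label{sec:cells}

\subsection{Notation}\label{sec:notation}
Let $M$ be the space of real polynomials of degree less than $n$, where the order of $g$ at $\infty$ is $n-1-\deg g$. Let $G$ be the real Grassmannian of $k$-planes in $M$. From here on $X_\lambda(p)$, $\Omega_\lambda(p)$ and $H(p)$ denote sets of real points. All constructions are equivariant under $PGL_2(\RR)$.

For $\lambda=(\lambda^{(1)}\ge\dots\ge\lambda^{(k)})$ put $J(\lambda)=\{\lambda^{(i)}+k-i\}$. Then $X_\lambda(p)$ consists of the spaces whose set of vanishing orders at $p$ is $J(\lambda)$. Let $\kappa^c$ be the complement of $\kappa$ in the rectangle. The cell $X_{\kappa^c}(\infty)\cong\RR^{|\kappa|}$ consists of the spaces whose set of degrees is $J(\kappa)$. Scaling $x$ contracts it to the monomial space $V_\kappa\in X_\kappa(0)$.

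The intersection $X_\lambda(0)\cap X_{\kappa^c}(\infty)$ is empty unless $\lambda\subseteq\kappa$, and it is $\{V_\kappa\}$ if $\lambda=\kappa$. If $\kappa/\lambda$ is one box, it consists of one point with Wronskian $x^{|\lambda|}(x-z)$ for each $z\in\RR^*$. We call this last fact the \emph{Pieri rule}.

The trace pairing identifies $T_V^*G$ with
\[
\fu_V=\{\xi\in\operatorname{End}M:\ \xi M\subseteq V,\ \xi V=0\}.
\]
Any two elements of $\fu_V$ have product zero. Let $\fn_p$ be the space of endomorphisms that strictly raise the order of vanishing at $p$. The conormal space at $V$ to its Schubert cell at $p$ is $\fu_V\cap\fn_p$. It is zero unless $p$ is a root of $W_V$.

\subsection{Conormal vectors}
The next proof uses the chain of Wronskians from P\'olya's work on disconjugacy \cite{Po}.

\begin{lemma}\label{lem:independent}
Let $p_1,\dots,p_r\in\RR\PP^1$ be distinct and let $\xi_i\in\fu_V\cap\fn_{p_i}$. If $\sum\xi_i=0$, then every $\xi_i$ is zero.
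\end{lemma}

\begin{proof}
Choose the coordinate so that $p_1<\dots<p_r$ are finite. Put $\eta_i=\xi_1+\dots+\xi_i$, so that $\eta_0=\eta_r=0$. For $t\in\RR$ and $1\le j\le n$, let $g_j$ be the piecewise polynomial equal to $(1+t\eta_i)x^{j-1}$ on $[p_i,p_{i+1}]$ and to $x^{j-1}$ outside $[p_1,p_r]$. On each piece, the $g_j$ form a basis of $M$. Put
\[
w_0=1,\qquad w_j=\Wr(g_1,\dots,g_j),\qquad \tilde w_j=\Wr(g_1,\dots,g_{j-1},g_{j+1}).
\]
We have $1+t\eta_i=(1+t\xi_i)(1+t\eta_{i-1})$, and $1+t\xi_i$ acts with determinant one on the jets of each order at $p_i$. So $w_j$ and $\tilde w_j$ are continuous functions of $(x,t)$.

Let $\Theta$ be the set of $t$ for which all $w_j$ are positive on $\RR$. It is open and contains $0$. For $t\in\Theta$ and $0<j<n$, Jacobi's identity $(\tilde w_j/w_j)'=w_{j-1}w_{j+1}/w_j^2$ shows that
\[
\int_{p_1-1}^{p_r+1}\frac{w_{j-1}w_{j+1}}{w_j^2}\,dx
\]
does not depend on $t$. By Fatou's lemma, the integral remains finite for $t\in\overline\Theta$. Fix such a $t$ and a point $x_0\in[p_1,p_r]$. Let $e_j$ be the order at $x_0$ of the polynomial piece of $w_j$ to the right of $x_0$. Finiteness gives $e_{j-1}+e_{j+1}\ge2e_j$. Since $e_0=e_n=0$ and $e_j\ge0$, all $e_j$ vanish. Hence $t\in\Theta$, and so $\Theta=\RR$.

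On $[p_i,p_{i+1}]$ we have $w_1=1+t\,\eta_i(1)$. This is positive for all real $t$, so $\eta_i(1)=0$. The polynomial $1$ is the form with an $(n-1)$-fold zero at $\infty$, and we could have placed $\infty$ anywhere on the arc from $p_r$ to $p_1$. The forms obtained in this way span $M$. So every $\eta_i$ is zero.
\end{proof}

For a closed set $T\subseteq\RR\PP^1$, put
\[
\Lambda_T=\Big\{(V,\xi):\ \xi\in\sum_{p\in T}\fu_V\cap\fn_p\Big\}\subseteq T^*G .
\]
If $T$ and $T'$ are disjoint, then $\Lambda_T\cap\Lambda_{T'}$ is the zero section, by Lemma \ref{lem:independent}.

\begin{lemma}\label{lem:closed}
The set $\Lambda_T$ is closed.
\end{lemma}

\begin{proof}
At most $N$ points contribute to each fiber, so it is enough to prove the following for each $m$. Suppose that $(V_s,\xi_s)\to(V,\xi)$, that $\xi_s\in\sum_{a=1}^m\fu_{V_s}\cap\fn_{x_{s,a}}$, and that $x_{s,a}\to y_a$. Then $\xi\in\sum_a\fu_V\cap\fn_{y_a}$. We use induction on $m$ and pass to subsequences freely. The case $m=1$ is clear. We may assume that $\xi\ne0$ and that the $x_{s,a}$ are distinct for each $s$.

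\emph{Case 1: the $y_a$ are not all equal.} Group the terms of $\xi_s$ according to the value of $y_a$. If the resulting partial sums are bounded, apply the inductive hypothesis to each. Otherwise divide them by the largest of their norms. By induction, the limits then contradict Lemma \ref{lem:independent}.

\emph{Case 2: the $y_a$ are all equal.} After a convergent sequence of coordinate changes, $x_{s,1}=0$ and $\epsilon_s=\max_a|x_{s,a}|\to0$. Let $h_s$ be the operator $g(x)\mapsto g(\epsilon_sx)$. Let $\eta_s$ be $h_s\xi_sh_s^{-1}$, rescaled to have norm one, and let $\eta=\lim\eta_s$. Case 1 applies to the points $x_{s,a}/\epsilon_s$, so $\eta\in\Lambda_{[-1,1]}$. By Lemma \ref{lem:independent}, $\eta\notin\fn_\infty$. Since $\eta$ is nilpotent, it must have a nonzero matrix entry $x^i\mapsto x^j$ with $j>i$.

Passing from $\eta_s$ to $h_s^{-1}\eta_sh_s$ multiplies the entry $x^i\mapsto x^j$ by $\epsilon_s^{i-j}$. Thus the entries with $j\le i$ stay bounded, while some entry tends to infinity. This operator is proportional to $\xi_s$, so $\xi\in\fn_0$.
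\end{proof}

\subsection{Two cells}
Fix a field $\FF$. For a complex $C$ of vector spaces and $a\in\RR$, we write $C\ge a$ if $H^i(C)=0$ for all $i<a$.

\begin{lemma}\label{lem:two}
If $d=N-|\lambda|-|\mu|\ge1$, then $R\Gamma_c(X_\lambda(0)\cap X_\mu(\infty))\ge(d+1)/2$.
\end{lemma}

\begin{proof}
We use Deodhar's recursion \cite{De}. Let $R(A,B)$ be the set of spaces with orders $A$ at $0$ and degrees $B$, so that $d=\sum B-\sum A$. We induct on $\sum B$. Choose $i\ge0$ with $i\notin B$ and $i+1\in B$, and let $s$ transpose $i$ and $i+1$. Let $g_a$ send $x^i\mapsto x^{i+1}+ax^i$ and $x^{i+1}\mapsto x^i$, and fix the other monomials. Each space with degrees $B$ is uniquely of the form $g_aV'$, where $a\in\RR$ and $V'$ has degrees $sB$. The operator $g_a$ preserves every step of the flag at $0$ except one. Comparing orders at $0$ gives
\[
R(A,B)\cong
\begin{cases}
R(sA,sB)& i\notin A,\ i+1\in A,\\
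\RR\times R(A,sB)& sA=A,\\
\big(\RR^*\times R(A,sB)\big)\sqcup\big(\RR\times R(sA,sB)\big)& i\in A,\ i+1\notin A.
\end{cases}
\]
In the last line the first piece is open, and the second is empty unless $d\ge3$. Each factor $\RR$ or $\RR^*$ raises degrees by one, while $d$ drops by at most two. The bound follows.
\end{proof}

\section{Schubert conditions as sheaves}\label{sec:sheaves}

All sheaves are bounded, semialgebraically constructible complexes over $\FF$. For a locally closed set $A$, we write $\FF_A$ for the constant sheaf on $A$ extended by zero. An object is \newword{built from} certain others if it is a finite iterated extension of them. The facts (A1)--(A4) are stated in the appendix.

\subsection{Words}
At a point $p$ we consider three kinds of sheaves on $G$, called \newword{letters} of size $|\lambda|$:
\[
\Delta_\lambda=\FF_{X_\lambda(p)},\qquad \nabla_\lambda=Rj_*\FF,\qquad \sC_\lambda=\FF_{\Omega_\lambda(p)} .
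\]
Here $j$ is the inclusion of $X_\lambda(p)$. We write $\sH=\sC_\square$. There is a triangle
\begin{equation}\label{eq:basic}
\Delta_\eset\to\FF_G\to\sH .
\end{equation}
A \newword{word} $w$ is a cyclic sequence of letters. Place its letters at distinct points of $\RR\PP^1$, in this order, and let $\Gamma(w)$ be $R\Gamma(G,-)$ of their tensor product. The \newword{dimension} $\rho(w)$ is $N$ minus the total size of the letters. We always have $\Gamma(w)\ge0$. If $\rho(w)<0$, the supports have empty intersection and $\Gamma(w)=0$.

\begin{lemma}\label{lem:words}
\begin{enumerate}
\item[(i)] The complex $\Gamma(w)$ is locally constant as the points vary. It is unchanged when $w$ is reversed.
\item[(ii)] Let $\msupp(\cF)\subseteq\Lambda_T$, and let $q_1,\dots,q_s$ be distinct points outside $T$. Let $O\subseteq G$ be the complement of the union of the sets $\Omega_{\mu_i}(q_i)\setminus X_{\mu_i}(q_i)$. Then
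\[
R\Gamma\big(G,\cF\otimes\textstyle\bigotimes_i\nabla_{\mu_i}(q_i)\big)=R\Gamma\big(O,\cF\otimes\bigotimes_i\Delta_{\mu_i}(q_i)\big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
A letter at a moving point $x$ is a sheaf on $G\times\RR$, pulled back from $G$ by the translation action. By (A1), a covector in its microsupport has $G$-component in $\Lambda_{\{x\}}$, and it is zero if that component is zero. By Lemma \ref{lem:independent} and (A2), the same holds for a product of letters at distinct moving points $x_1,\dots,x_r$, with $\Lambda_{\{x_1,\dots,x_r\}}$ in place of $\Lambda_{\{x\}}$. Now (A4) gives local constancy, and $x\mapsto-x$ reverses the word.

By (A2), the product on the left in (ii) has no local cohomology along any of the deleted sets. By Mayer--Vietoris it has none along their union. On $O$, the sheaves $\nabla_{\mu_i}(q_i)$ and $\Delta_{\mu_i}(q_i)$ agree.
\end{proof}

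\begin{lemma}\label{lem:decompose}
Let $\cF$ be constructible for the Schubert cells at $0$. Then $\cF$ is built from the sheaves
\[
\Delta_\kappa\otimes R\Gamma(G,\cF\otimes\nabla_{\kappa^c}(\infty)),
\]
with those of smaller $|\kappa|$ as subobjects. It is also built from the sheaves $\nabla_\kappa\otimes R\Gamma(G,\cF\otimes\Delta_{\kappa^c}(\infty))$. In particular:
\begin{enumerate}
\item[(i)] the cone of $\Delta_\lambda\to\nabla_\lambda$ is built from sheaves $\nabla_\kappa\otimes B$ with $|\kappa|>|\lambda|$ and $B\ge(|\kappa|-|\lambda|-1)/2$;
\item[(ii)] $\sH$ is built from sheaves $\nabla_\kappa\otimes B$ with $|\kappa|\ge1$ and $B\ge(|\kappa|-1)/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The cells are contractible. So the triangles for open and closed subsets build $\cF$ from sheaves $\Delta_\kappa\otimes A_\kappa$, and also from sheaves $\nabla_\kappa\otimes B_\kappa$, one for each $\kappa$. By Lemma \ref{lem:words}(ii), $\Gamma(\Delta_\lambda\nabla_{\kappa^c})=R\Gamma(X_{\kappa^c}(\infty),\Delta_\lambda(0))$. The sheaf is invariant under scaling, so this is its stalk at $V_\kappa$ \cite[Proposition 3.7.5]{KS}. That stalk is $\FF$ if $\lambda=\kappa$ and zero otherwise. This identifies $A_\kappa$, and exchanging $0$ and $\infty$ identifies $B_\kappa$. Parts (i) and (ii) follow from Lemma \ref{lem:two} and \eqref{eq:basic}.
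\end{proof}

\subsection{Colliding points}

\begin{lemma}\label{lem:collide}
For sequences of letters $w$ and $w'$, the complex $\Gamma(ww')$ is built from the complexes
\[
\Gamma(w\nabla_{\kappa^c})\otimes\Gamma(\Delta_\kappa w'),
\]
with those of smaller $|\kappa|$ as subobjects. The dimensions of the two words add up to $\rho(ww')$.
\end{lemma}

We refer to this as \emph{colliding} the letters of $w$.

\begin{proof}
Place $w$ in $[-1,1]$. Multiplying its points by $t$ gives a sheaf $\cA$ on $G\times(0,1)$. Let $j$ be the inclusion into $G\times(-1,1)$, and put $\Psi=(Rj_*\cA)|_{t=0}$. By Lemma \ref{lem:closed} and (A3), the microsupport of $Rj_*\cA$ over $|t|<\epsilon$ has its $G$-components in $\Lambda_{[-\epsilon,\epsilon]}$. Hence $\msupp(\Psi)\subseteq\bigcap_\epsilon\Lambda_{[-\epsilon,\epsilon]}=\Lambda_{\{0\}}$. By (A1), $\Psi$ is constructible for the cells at $0$.

Let $\cB$ be the tensor product of any sequence $w''$ placed outside $[-1,1]$. By (A2), we have $Rj_*\cA\otimes\cB=Rj_*(\cA\otimes\cB)$. Push forward to the $t$-line and take the stalk at $0$. By Lemma \ref{lem:words}(i), this gives
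\[
R\Gamma(G,\Psi\otimes\cB)=\Gamma(ww'').
\]
Now apply Lemma \ref{lem:decompose} to $\Psi$, and use this formula with $w''=\nabla_{\kappa^c}$ and with $w''=w'$.
\end{proof}

\subsection{Moving boxes}
For $A\subseteq G$ and $I\subseteq\RR\PP^1$, let $A^I$ be the set of $V\in A$ such that $W_V$ has a root in $I$. We use this in three situations:
\begin{enumerate}
\item[(a)] $A=X_\lambda(p)\cap X_\mu(q)$ and $I=(p,q)$;
\item[(b)] $A=X_\lambda(p)$ and $I=(p,q]$;
\item[(c)] $A=X_\lambda(0)\cap X_\mu(\infty)$ and $I=\RR^*$.
\end{enumerate}

\begin{lemma}\label{lem:moving}
In each case there is a finite exact sequence of sheaves on $G$,
\[
0\to\FF_{A^I}\to E_1\to E_2\to\cdots,
\]
with the following properties. In cases \emph{(a)} and \emph{(b)}, $\msupp(\FF_{A^I})\subseteq\Lambda_{[p,q]}$. If $\cB$ is the tensor product of a sequence $w$ placed outside $[p,q]$, then
\[
R\Gamma(G,E_m\otimes\cB)=
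\begin{cases}
\Gamma(\Delta_\lambda\sH^m\Delta_\mu w)[-m]&\text{in case \emph{(a)}},\\
0&\text{in case \emph{(b)}}.
\end{cases}
\]
In case \emph{(c)}, $R\Gamma(G,E_m)=\bigoplus_{a+b=m}\Gamma(\Delta_\lambda\sH^a\Delta_\mu\sH^b)[-m]$.
\end{lemma}

\begin{proof}
Let $\tilde A=\{(V,x)\in A\times I: W_V(x)=0\}$. At each endpoint missing from $I$, the order of $W_V$ is constant on $A$, so no other root can approach that endpoint. Thus $\tilde A\to A$ is proper, with finite fibers and image $A^I$. The alternating \v{C}ech complex of this map resolves $\FF_{A^I}$, since each of its stalks is the cochain complex of a simplex. Let $E_m$ be its $m$-th term, extended by zero to $G$.

An alternating function is determined by its values on $\Sigma_m=\{x_1<\dots<x_m\}\subseteq I^m$, and it vanishes on the diagonals. So $E_m$ is the direct image with proper supports, along $G\times\Sigma_m\to G$, of the family
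\[
\FF_A\otimes\sH(x_1)\otimes\dots\otimes\sH(x_m).
\]
In case (a), $\Sigma_m$ is an open simplex. In case (b), it is an open simplex together with one open facet. Lemma \ref{lem:closed} and (A3), applied to each open simplex, bound the microsupport of $E_m$, and hence that of $\FF_{A^I}$.

The formulas follow from the projection formula and Lemma \ref{lem:words}(i). Indeed, $R\Gamma_c(\Sigma_m)$ is $\FF[-m]$ in case (a) and zero in case (b). In case (c), $\Sigma_m$ is a disjoint union of $m+1$ open cells.
\end{proof}

\section{The vanishing theorem}\label{sec:vanishing}

In this section, words use only the letters $\Delta_\lambda$, $\nabla_\lambda$ and $\sH$. Call $w$ \newword{good} if $\Gamma(w)\ge\rho(w)/2$. Call $w$ \newword{separated} if it contains a letter $\Delta$ and, of any two cyclically adjacent letters, at least one is a $\Delta$.

\begin{prop}\label{prop:good}
Every separated word is good.
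\end{prop}

Let $P(\sigma)$ be this assertion for words of dimension at most $\sigma$. The statement $P(0)$ is trivial.

\subsection{Consequences of the inductive hypothesis}

\begin{lemma}\label{lem:gap}
Assume $P(\sigma-1)$. In case \emph{(a)} of Lemma \ref{lem:moving}, suppose that $\Delta_\lambda\Delta_\mu w$ is separated and has dimension $\sigma$. Then $R\Gamma(G,\FF_{A^I}\otimes\cB)\ge(\sigma+1)/2$.
\end{lemma}

\begin{proof}
In $\Delta_\lambda\sH^m\Delta_\mu w$, apply \eqref{eq:basic} to all but one of the $m$ inserted letters. Each is deleted or replaced by $\Delta_\eset$, at the cost of at most one degree. The resulting words are separated and have dimension $\sigma-1$. Hence
\[
\Gamma(\Delta_\lambda\sH^m\Delta_\mu w)\ge(\sigma-1)/2-(m-1).
\]
By Lemma \ref{lem:moving}, $R\Gamma(G,E_m\otimes\cB)\ge(\sigma+1)/2$ for every $m$. The resolution gives the result.
\end{proof}

\begin{lemma}\label{lem:divisors}
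Assume $P(\sigma)$. Then the following words are good when their dimension is at most $\sigma$:
\begin{enumerate}
\item[(i)] the words $\Delta_\lambda\sH\nabla_\mu$;
\item[(ii)] the words in the letters $\Delta$ and $\sH$ that contain at least one $\Delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\rho$ be the dimension, and place $\Delta_\lambda$ and $\sH$ at $p<q$. The set $X_\lambda(p)^{(p,q]}$ is the union of the closed subset $X_\lambda(p)\cap H(q)$ and its complement $A^{(p,q)}$, where $A=X_\lambda(p)\cap X_\eset(q)$. By case (b) of Lemma \ref{lem:moving},
\[
\Gamma(\Delta_\lambda\sH\nabla_\mu)=R\Gamma(G,\FF_{A^{(p,q)}}\otimes\nabla_\mu)[1].
\]
The word $\Delta_\lambda\Delta_\eset\nabla_\mu$ is separated and has dimension $\rho+1$. By Lemma \ref{lem:gap}, the right side is $\ge\rho/2$.

(ii) If $\sH$ occurs, then some $\sH$ follows a $\Delta$. Collide these two letters, use (i), and induct on the number of letters $\sH$.
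\end{proof}

We now fix $\rho\ge1$, assume $P(\rho-1)$ and prove $P(\rho)$. By Lemma \ref{lem:decompose}(ii), it suffices to treat a separated word $w$ of dimension $\rho$ in which $\sH$ does not occur. A single letter $\Delta_\lambda$ is good because its cell is $\RR^\rho$. So we assume that $w$ has at least two letters.

\subsection{Odd dimension}
Let $U$ be the intersection of all the cells of $w$. By Lemma \ref{lem:words}(ii), $\Gamma(w)=R\Gamma(O,\FF_U)$, where $O$ is obtained by deleting the boundaries of the cells of the letters $\nabla$.

The marked points cut $\RR\PP^1$ into open arcs. For each arc $I$, the number of roots of $W_V$ in $I$, counted with multiplicity, is locally constant on $U$ modulo $2$. These numbers add up to $\rho$ modulo $2$. Since $\rho$ is odd, each component of $U$ lies in some $U^I$. So $\Gamma(w)$ is a direct summand of $\bigoplus_IR\Gamma(O,\FF_{U^I})$. There are two kinds of arcs.

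\emph{Case 1: both ends of $I$ carry a letter $\Delta$.} Then $R\Gamma(O,\FF_{U^I})\ge(\rho+1)/2$ by Lemmas \ref{lem:words}(ii) and \ref{lem:gap}.

\emph{Case 2: one end carries a letter $\nabla$.} By symmetry, take $I=(p,q)$ with $\Delta_\lambda$ at $p$ and $\nabla_\mu$ at $q$. For $b\in I$, Lemma \ref{lem:words}(ii) and case (b) of Lemma \ref{lem:moving} give $R\Gamma(O,\FF_{U^{(p,b]}})=0$. The order of $W_V$ at $q$ is constant on the closed subset $\Omega_\mu(q)\cap O$ of $O$. So on any compact subset of $O$, the sets $U^{(p,b]}$ and $U^I$ coincide once $b$ is close to $q$. Therefore $\FF_{U^I}$ is, on $O$, the homotopy limit of the sheaves $\FF_{U^{(p,b]}}$ along a sequence $b\to q$. Since $R\Gamma$ commutes with homotopy limits, $R\Gamma(O,\FF_{U^I})=0$.

Hence $w$ is good.

\subsection{Even dimension}
Now $\rho/2$ is an integer, so a complex that is $\ge(\rho-1)/2$ is also $\ge\rho/2$. Lemma \ref{lem:divisors} is available in dimensions less than $\rho$.

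\emph{Step 1: replacing $\nabla$ by $\Delta$.} Suppose that $w'\nabla_\mu$ has dimension $\rho$ and is either separated or of the form $\Delta_\lambda\sH\nabla_\mu$. The words $w'\nabla_\kappa$ with $|\kappa|>|\mu|$ are good. By Lemma \ref{lem:decompose}(i), the cone of $\Gamma(w'\Delta_\mu)\to\Gamma(w'\nabla_\mu)$ is $\ge(\rho-1)/2$, hence $\ge\rho/2$. So $w'\nabla_\mu$ is good if and only if $w'\Delta_\mu$ is good. In particular, we may assume that all letters of $w$ are of type $\Delta$.

\emph{Step 2: two cells and a divisor.} Let $\Delta_\lambda\sH\Delta_\mu$ have dimension $\rho$, and consider case (c) of Lemma \ref{lem:moving}. For $V\in A$, the Wronskian has $\rho+1$ roots other than $0$ and $\infty$. This number is odd, so $A^I=A$. By Lemma \ref{lem:two}, $R\Gamma(G,\FF_A)\ge\rho/2+1$. For $m\ge2$, Lemma \ref{lem:divisors}(ii) gives
\[
R\Gamma(G,E_m)\ge(\rho+1-m)/2+m\ge\rho/2+1 .
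\]
The exact sequence now shows that $R\Gamma(G,E_1)\ge\rho/2+1$. This complex has $\Gamma(\Delta_\lambda\sH\Delta_\mu)[-1]$ as a summand, so $\Delta_\lambda\sH\Delta_\mu$ is good. By Step 1 and Lemma \ref{lem:divisors}(i), the words $\Delta_\lambda\sH\nabla_\mu$ are good in all dimensions up to $\rho$.

\emph{Step 3: absorbing a box.} Let $w'$ consist of letters $\Delta$, and let $\Delta_\lambda\sH w'$ have dimension $\rho$. Collide the first two letters. By the Pieri rule, we obtain a triangle
\[
\bigoplus_{\kappa=\lambda+\square}\Gamma(\Delta_\kappa w')\to\Gamma(\Delta_\lambda\sH w')\to C,
\]
where $C$ is built from the complexes $\Gamma(\Delta_\lambda\sH\nabla_{\kappa^c})\otimes\Gamma(\Delta_\kappa w')$ with $|\kappa|\ge|\lambda|+2$. In each nonzero term, the first word is good by Step 2 and the second by $P(\rho-1)$. So $C\ge\rho/2$. It follows that $\Delta_\lambda\sH w'$ is good if and only if $\Delta_\kappa w'$ is good for every $\kappa=\lambda+\square$. The same holds for $\sH\Delta_\lambda w'$, by reversal.

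\emph{Step 4: removing a point.} Write $w=\Delta_\kappa\Delta_\mu w'$. We induct on the number of letters, and then on $|\kappa|$. Suppose $\kappa\neq\eset$, and remove a box from $\kappa$ to obtain $\lambda$. All the words $\Delta_\lambda\Delta_{\mu+\square}w'$ are good by induction. By Step 3, $\Delta_\lambda\sH\Delta_\mu w'$ is good. By Step 3 again, $w$ is good.

If $\kappa=\eset$, then \eqref{eq:basic} gives a triangle
\[
\Gamma(\sH\Delta_\mu w')[-1]\to\Gamma(w)\to\Gamma(\Delta_\mu w').
\]
The first word is good by $P(\rho-1)$, and the last is good because it has fewer letters. So $w$ is good. This proves Proposition \ref{prop:good}. \qed

\begin{proof}[Proof of Theorem \ref{thm:main}]
We have $R\Gamma_c(U)=\Gamma(w)$ for a word $w$ as in Lemma \ref{lem:divisors}(ii), which now holds in every dimension. If $m=0$, then Lemma \ref{lem:independent} shows that $U$ is a transverse intersection of contractible submanifolds. It is therefore a $\rho$-manifold with trivial normal bundle in the first cell, so it is orientable. By Poincar\'e duality, $H_i(U;\FF)=0$ for $i>\rho/2$ and every field $\FF$. The integral homology is finitely generated, so it vanishes in the same range.
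\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:lefschetz}]
Impose the divisors one at a time. At each step, the set removed has the form $X_\eset(p_j)\cap H(p_1)\cap\dots\cap H(p_{j-1})$ and has dimension at least $\rho+1$. Its compactly supported cohomology vanishes in degrees at most $\lfloor\rho/2\rfloor$. Apply the long exact sequence.
\end{proof}

\section{Connected components}\label{sec:components}

\subsection{Real-rooted Wronskians}

\begin{lemma}\label{lem:onto}
Let $r\ge1$, let $p_1,\dots,p_r\in\RR$ be distinct, and let $Y$ be a connected component of $X_\mu(\infty)\cap\bigcap_i\Omega_{\lambda_i}(p_i)$. Let $g$ be a monic real-rooted polynomial of degree $d=N-|\mu|-\sum|\lambda_i|$. Then some $V\in Y$ has Wronskian $g\prod(x-p_i)^{|\lambda_i|}$.
\end{lemma}

\begin{proof}
Choose $V\in Y$ whose Wronskian has as many real roots as possible, counted with multiplicity. Mark these roots, together with the $p_i$ and $\infty$. Let $U$ be the intersection of the cells containing $V$ at the marked points, and let $U_0\subseteq Y$ be the component of $V$ in $U$. A limit point of $U_0$ in $X_\mu(\infty)\setminus U$ would have more real roots. So $U_0$ is closed in $X_\mu(\infty)$. By Lemma \ref{lem:words}(ii), the corresponding word $\Delta\cdots\Delta\nabla_\mu$ has nonzero $H^0$. By Proposition \ref{prop:good}, its dimension is zero. That is, all roots of $W_V$ are real.

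The complex points of $X_\mu(\infty)\cap\bigcap_i\Omega_{\lambda_i}(p_i)$ form a variety of pure dimension $d$. It maps finitely to the space $\CC^d$ of monic polynomials, by Theorem \ref{thm:EH}. This map $f$ is therefore open and closed. Let $Q\subseteq\CC^d$ be the connected set of real-rooted polynomials. By Theorem \ref{thm:MTV}, $f^{-1}(Q)$ consists of real points. So $Y\cap f^{-1}(Q)$ is open and closed in $f^{-1}(Q)$. It is nonempty, and hence its image is $Q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:components}(i)]
Choose a point $V$ of the component. Choose the coordinate so that $\infty$ is neither a marked point nor a root of $W_V$. Apply Lemma \ref{lem:onto} with $\mu=\eset$, and take closures.
\end{proof}

\subsection{A local computation}

\begin{lemma}\label{lem:cone}
Let $\beta\subseteq\kappa$ and $d=|\kappa|-|\beta|$. Put $K=\Omega_\beta(0)\cap X_{\kappa^c}(\infty)$ and $Z=K\cap H(1)$. Then $Z$ is nonempty for $d\ge1$ and connected for $d\ge3$.
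\end{lemma}

\begin{proof}
By the Pieri rule, the points of $Z$ with Wronskian $x^{|\kappa|-1}(x-1)$ correspond to the corners $b$ of $\kappa$ outside $\beta$. By Lemma \ref{lem:onto}, every component of $Z$ contains one of them. So for $d\ge3$ it suffices to connect the points given by two corners $b\neq b'$. Choose a corner $b''$ of $\kappa-b-b'$ outside $\beta$. Enlarging $\beta$, we may assume that $\kappa/\beta=\{b,b',b''\}$.

In Pl\"ucker coordinates, $W_V=\sum_\nu D_\nu\, pl_\nu\, x^{|\nu|}$, where $D_\nu>0$ is the Vandermonde product of $J(\nu)$. On $K$, only the terms with $\beta\subseteq\nu\subseteq\kappa$ occur. Put $y_\nu=D_\nu\, pl_\nu$, scaled so that $y_\kappa=1$. If $e$ and $e'$ are corners of such a $\nu$, outside $\beta$, whose contents differ by $\delta\ge2$, then
\[
y_\nu\, y_{\nu-e-e'}=\frac{\delta^2}{\delta^2-1}\,y_{\nu-e}\,y_{\nu-e'} .
\]
This is a three-term Pl\"ucker relation. Its third term vanishes, because it involves two partitions whose sizes differ by $2\delta>3$.

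Put $u=y_{\kappa-b}$ and $v=y_{\kappa-b'}$. Put $t=y_\nu$ for the largest $\nu\subseteq\kappa$ that omits $b''$. The Richardson variety is irreducible of dimension three, and the relations express all other coordinates as polynomials in $u,v,t$. So $K=\RR^3$. The equation of $Z$ is $A+tB=0$, where $A(u,v)=1+u+v+cuv$ and, up to exchanging $b$ and $b'$,
\[
B=
\begin{cases}
1&\text{if $b''$ is adjacent to $b$ and $b'$},\\
1+cc_2v&\text{if $b''$ is adjacent to $b$ only},\\
A(c_1u,c_2v)&\text{if $b''$ is adjacent to neither}.
\end{cases}
\]
Here $c,c_1,c_2>1$ are constants.

Thus $Z$ consists of a graph over each component of $\{B\ne0\}$, together with vertical lines over $\{A=B=0\}$. It contains the hyperbola $\{A=t=0\}$. So $Z$ is connected provided that $\{A=0\}$ crosses each component of $\{B=0\}$. In the first case there is nothing to check. In the second, the line $v=-1/(cc_2)$ differs from the asymptote $v=-1/c$, so it is crossed.

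In the third case, the right branch of $\{A=0\}$ is a graph over $u>-1/c$, rising from $-\infty$ to $-1/c$. The right branch of $\{B=0\}$ is a graph over $u>-1/(cc_1)$, rising from $-\infty$ to $-1/(cc_2)$. The second starts below the first and ends above it, so they cross. Exchanging $u$ and $v$ handles the other branch.
\end{proof}

\subsection{Hyperplane sections}

\begin{proof}[Proof of Theorem \ref{thm:components}(ii)]
We now allow the letters $\sC_\beta$. Call $w$ \newword{fair} if $\Gamma(w)\ge\min(\rho(w)/2,2)$. Good words are fair. The function $\min(d/2,2)$ is subadditive for $d\ge0$, so in Lemma \ref{lem:collide} the word $ww'$ is fair whenever all the words $w\nabla_{\kappa^c}$ and $\Delta_\kappa w'$ are.

First, $\Delta_\eset\sC_\beta\nabla_{\kappa^c}$ is fair. Its cohomology is zero unless $\beta\subseteq\kappa$, and in that case it is $H^*(K,Z)$ by Lemma \ref{lem:words}. Since scaling contracts $K$ to a point, the claim is Lemma \ref{lem:cone}.

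Next, every word $\Delta_\lambda\sC_\beta\nabla_\mu$ is fair, by induction on its dimension $d$. Inserting \eqref{eq:basic} after the first letter gives a triangle
\begin{equation}\label{eq:fair}
\Gamma(\Delta_\lambda\Delta_\eset\sC_\beta\nabla_\mu)\to\Gamma(\Delta_\lambda\sC_\beta\nabla_\mu)\to\Gamma(\Delta_\lambda\sH\sC_\beta\nabla_\mu).
\end{equation}
Colliding $\Delta_\eset\sC_\beta$ shows that the first word is fair. Colliding $\Delta_\lambda\sH$ shows that the last word is fair, by Lemma \ref{lem:divisors}(i) and induction. The last word has dimension $d-1$, so this settles every $d$ except $1$ and $3$. In those two cases it remains to show that the second map in \eqref{eq:fair} is zero in degree $(d-1)/2$.

Place $\Delta_\lambda$ at $p$ and the inserted letter at $q$, and put $\cB=\sC_\beta\otimes\nabla_\mu$. Restriction from $X_\lambda(p)$ to $X_\lambda(p)\cap H(q)$ factors through the closed subset $X_\lambda(p)^{(p,q]}$. So the second map in \eqref{eq:fair} factors through $R\Gamma(G,\FF_{X_\lambda(p)^{(p,q]}}\otimes\cB)$. This is zero by case (b) of Lemma \ref{lem:moving}.

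Finally, every word $\Delta_\lambda\sC_{\beta_1}\cdots\sC_{\beta_r}$ is fair: collide the first two letters and induct on $r$. For $\lambda=\eset$, such a word computes $R\Gamma_c(S(\RR)\setminus H(q))$. The statements about $\pi_0$ follow from the long exact sequence.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:connected}]
The first assertion follows by repeated use of Theorem \ref{thm:components}(ii). For the second, it remains to consider $\Omega_\lambda(0)\cap\Omega_{\kappa^c}(\infty)$. By Theorem \ref{thm:components}(i), each of its components contains a point with Wronskian $x^{|\kappa|}$. The only such point is $V_\kappa$.
\end{proof}

\section{Sharpness}\label{sec:examples}

In this section $\FF=\FF_2$.

\begin{exa}[The range in Theorem \ref{thm:main}]\label{exa:sharp}
Let $P_a$ be the space of polynomials of degree at most $a$. Let $X$ be the cell at $\infty$ in $G(a+1,2a+2)$ with degrees $\{1,\dots,a,2a+1\}$. Write $V\in X$ as $V_0\oplus\RR g$, where $V_0=V\cap P_a$. By Jacobi's identity, $W_V'$ is proportional to $uv$, where $u$ and $v$ are the monic multiples of $\Wr(V_0)$ and $g^{(a+1)}$. Both have degree $a$. With $W_V$ monic, $(u,v,W_V(0))$ are free coordinates on $X$.

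\emph{Odd dimension.} The set $X\cap H(0)\cap H(1)$ is $\{(u,v):\int_0^1uv=0\}$. Subtracting the monic Legendre polynomial from $u$ and $v$ identifies it with a split quadric $S^{a-1}\times\RR^a$. It has $\rho=2a-1$ and $H^a_c\neq0$.

\emph{Even dimension.} Let $a\ge3$ and $U=X\cap H(0)\cap H(1)\cap H(2)$, so that $\rho=2a-2$. Then $U$ is cut out by the pencil of symmetric forms
\[
B_t(u,v)=t_0\int_0^1uv+t_1\int_1^2uv,\qquad t\in\RR\PP^1 .
\]
For each $t$, one of $\ell=1$ and $\ell=x-1$ satisfies $B_t(\ell h,h)\ne0$ for all $h\neq0$. So no nonzero element of $P_{a-1}$ is $B_t$-orthogonal to $P_a$, and a unique $u_t\in\PP(P_a)$ is $B_t$-orthogonal to $P_{a-1}$. The points $u_t$ are distinct, since the two intervals have different Legendre polynomials. They form a circle.

The pencil contains a definite form, and its members have corank at most one on $P_{a-1}$ and on $P_a$. So it has exactly $a$ singular members on $P_{a-1}$ and $a+1$ on $P_a$. Hence the circle meets the space $\RR^a$ of monic polynomials in a closed set $L$ consisting of $a$ open arcs.

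Project $U$ to the coordinate $u$. Over $\RR^a\setminus L$ it is a bundle of affine spaces of dimension $a-2$, whose $H^a_c$ is $H^2_c(\RR^a\setminus L)=\FF^a$. Over $L$ it consists of $a+1$ affine spaces of dimension $a-1$. The exact sequence $H^{a-1}_c(U)\to\FF^{a+1}\to\FF^a$ shows that $H_c^{a-1}(U)\neq0$.

For $\rho=2$, the set $X_\eset(\infty)\cap H(0)\cap H(1)$ in $G(2,4)$ is a cylinder $S^1\times\RR$, so $H^1_c\neq0$.
\end{exa}

\begin{exa}[The range in Theorem \ref{thm:components}]\label{exa:segre}
In $G(2,b+3)$ with $b\ge1$, the set $\Omega_{(b)}(0)\setminus H(\infty)$ is the cone of $2\times(b+1)$ matrices of rank at most one. It has dimension $b+2$ and link $(S^1\times S^b)/\pm1$. So $H^2_c\ne0$ for every $b$.

The map on components need not be injective for $\rho=2$. In $G(2,5)$, four boxes give a connected real surface, by Corollary \ref{cor:connected}. Five boxes give a real curve with two components, because promotion has two orbits on the standard tableaux of shape $2\times3$.
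\end{exa}

\appendix

\section{Microsupports}

We write $\msupp(\cF)$ for the microsupport of $\cF$. The references below are to \cite{KS}.

\begin{enumerate}
\item[(A1)] A sheaf on $G$ is constructible for the Schubert cells at $p$ if and only if its microsupport lies in $\Lambda_{\{p\}}$ (Proposition 8.4.1). The cells are the orbits of a group, so they form a $\mu$-stratification.

\item[(A2)] Suppose that $\msupp(\cF)\cap-\msupp(\cB)$ lies in the zero section. Then $\msupp(\cF\otimes\cB)\subseteq\msupp(\cF)+\msupp(\cB)$, and $\cF\otimes\cB\cong R\mathcal{H}om(D'\cB,\cF)$, where $D'=R\mathcal{H}om(-,\FF)$ (Proposition 5.4.14). In particular, if $\cF$ has no local cohomology along a closed set, then neither does $\cF\otimes\cB$.

\item[(A3)] Let $\Lambda\subseteq T^*G$ be closed and conic, and let $\Sigma\subseteq\RR^m$ be bounded, open, convex and semialgebraic. Let $\cA$ be a sheaf on $G\times\Sigma$ with microsupport in $\Lambda\times T^*\Sigma$. Then its extensions $j_!\cA$ and $Rj_*\cA$ to $G\times\RR^m$ have microsupport in $\Lambda\times T^*\RR^m$ (Theorem 6.3.1). Their restrictions to slices $G\times\{t\}$, and their direct images on $G$, have microsupport in $\Lambda$ (Corollary 6.4.4 and Proposition 5.4.4).

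\item[(A4)] Let $\Sigma$ be a manifold and $\cA$ a sheaf on $G\times\Sigma$. If no nonzero covector in $\msupp(\cA)$ has zero $G$-component, then the direct image of $\cA$ on $\Sigma$ is locally constant (Propositions 5.4.4 and 5.4.5).
\end{enumerate}

\end{document}
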